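\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{Nonlinear Coding Within Files Saves Less Than One File per Demand Over the Maddah-Ali--Niesen Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider coded caching with $N$ files, $K$ users and $L$ demands per user, with or without demand privacy. At cache size $tN/K$, the Maddah-Ali--Niesen scheme has rate $L(K-t)/(t+1)$. Once the placement may be coded, this rate is known to be optimal only within a factor that approaches $2$. We prove that, for every $N\ge KL$, arbitrary nonlinear coding of each file, combined with arbitrary delivery, lowers the rate by at most $Lt(t-1)/(t+1)^2<L$. The scheme is thus asymptotically optimal in this class for every fixed integer $t$ as $K$ grows. The bound tolerates $o(N)$ memory coded across files, which is enough for demand privacy. It also holds for completely arbitrary placement if the broadcast is computed from the requested files and the library grows with the file size fixed. These results follow from a new sharp entropy inequality, which we prove by the cavity method on a random hypergraph.
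\end{abstract}

\section{Introduction}
In the coded caching model of Maddah-Ali and Niesen~\cite{MN}, a server holding $N$ files broadcasts to $K$ users, each of which has cached $M$ files' worth of data before choosing a file. For integer $t=KM/N$, their \emph{MAN scheme} has rate $(K-t)/(t+1)$. This is optimal when $N\ge K$ and the caches store uncoded symbols~\cite{WTP,YMA1}. The central open question is how much coding in the caches can gain.

The best general answer is due to Yu \emph{et al.}~\cite{YMA2}, who bound the gain by a factor of $2.00884$. For large $N$ they show that there is no gain when $t\le1$ or when $t$ is at least about $K/2$, and that
\begin{equation}\label{yma}
R\ge s-\frac{s(s+1)}{2}\cdot\frac tK,\qquad s\in\{1,\dots,K\}.
\end{equation}
For fixed $t\ge1$ and large $K$, this gives $K/(2t)$, against an achievable $K/(t+1)$.

The same gap limits the study of privacy. Wan and Caire~\cite{WC} considered users who request $L$ files each and must learn nothing about the other users' demands. Lu, Liu, Kang and Li~\cite{LLKL} recently extended the converse of~\cite{YMA2} to this model, determined the rate within a factor of $6$, and solved the case $K=2$. On the other hand, the privacy keys of Yan and Tuninetti~\cite{YT} achieve the MAN rate with at most one extra file of memory per demand. On large libraries, the private problem therefore reduces to the central question above.

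Caches can be coded within files, as in the MDS prefetching of~\cite{WU}, or across files, as in~\cite{TC,GV}. To our knowledge, the factor $2$ has remained even for the first kind. The proof of~\eqref{yma} allows $j$ caches to reveal a fraction $jM/N$ of every file, and generic coding within files does reveal that much. Cao and Xu~\cite{CX} obtained sharper bounds for $N=K=3$ by assuming linearity. That assumption is a real restriction in the closely related index coding problem~\cite{LS}.

In this paper, we close the factor-$2$ gap for coding within files up to an additive term, without assuming linearity in either phase.

\subsection{Contributions}
\begin{enumerate}
\item For arbitrary coding within files and arbitrary delivery, we show that the MAN rate is optimal to within one file per demand. This holds for all $K$, $L$, $N\ge KL$ and integer $t$. The bound tolerates a small cross-file part of the cache, which gives a matching result under demand privacy.
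\item We prove the same bound for arbitrary placement when the server encodes only the requested files, in the limit of a large library with any fixed file size.
\item We derive both results from an entropy inequality that is the analogue of Corr\'adi's lemma on set systems~\cite{Cor}. It also gives a sharp converse for index coding with separately coded side information.
\end{enumerate}
We do not settle the unrestricted problem. Schemes that both devote a constant fraction of the cache to cross-file coding and encode unrequested files are not covered.

The proof adapts known tools. Adding copies of random variables to obtain entropy inequalities goes back to Zhang and Yeung~\cite{ZY}. The comparison of systems of sizes $n$ and $n+1$ is the cavity scheme of~\cite{ASS}, and the integration of entropy derivatives follows the area theorem of coding theory~\cite{MMU}. Decorrelation by revealing random variables is the pinning lemma~\cite{Mon}. Inequality~\eqref{bethe} below is a relative of the vertex--edge inequalities for random regular graphs~\cite{BS}.

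\subsection{Paper Organization}
Section~\ref{model} gives the model and Section~\ref{main} states the results. Section~\ref{ineq} proves the entropy inequality, and Sections~\ref{pf1} and~\ref{pf2} apply it to caching. Section~\ref{concl} concludes.

\subsection{Notations}
We write $[a]=\{0,\dots,a-1\}$. Logarithms are in base $q$. The total correlation of $V_0,\dots,V_{j-1}$ given $T$ is $\sum_iH(V_i|T)-H(V_0,\dots,V_{j-1}|T)$.

\section{System Model}\label{model}
We use the model of~\cite{WC,LLKL}. The files $W_0,\dots,W_{N-1}$ are independent and uniform on $\mathbb F_q^F$, and $\mathbf W$ denotes the library. A finite random variable $\Omega$, independent of the files and demands, collects all randomness held by the server and the users. Data that do not depend on the files are not charged to the memory or the rate.

\subsubsection*{Placement Phase}
User $k\in[K]$ stores a function $Z_k$ of $(\Omega,\mathbf W)$. Given $\Omega$, it takes at most $q^{MF}$ values.

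\subsubsection*{Delivery Phase}
User $k$ requests a list $\mathbf d_k$ of $L$ distinct files, and $\mathbf D$ denotes all $K$ lists. The server broadcasts a function $X_{\mathbf D}$ of $(\mathbf D,\Omega,\mathbf W)$, which takes at most $q^{RF}$ values given $(\mathbf D,\Omega)$. Each user must recover its files from $(X_{\mathbf D},Z_k,\mathbf d_k)$. The scheme is \emph{private} if, for each $k$, this triple is independent of the other users' demands.

Our converses hold even if all users know $\Omega$ and $\mathbf D$. They therefore apply with or without privacy.

\begin{definition}
A placement has \emph{type} $(M_{\rm w},M_{\rm a})$ if each $Z_k$ is determined by $\Omega$, by functions $Z_{k,n}$ of $(\Omega,W_n)$ for $n\in[N]$, and by a function $Z_k^{\rm a}$ of $(\Omega,\mathbf W)$, where
\[
\sum_nH(Z_{k,n}|\Omega)\le M_{\rm w}F,\qquad H(Z_k^{\rm a}|\Omega)\le M_{\rm a}F .
\]
It is \emph{file-wise} if $M_{\rm a}=0$.
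\end{definition}
Thus $M_{\rm w}$ is the memory coded within files and $M_{\rm a}$ is the memory coded across files. All of these functions are arbitrary. The placements of~\cite{MN,WU} and of~\cite[Theorem~1]{LLKL} are file-wise.

\begin{definition}
A delivery is \emph{demand-local} if $X_{\mathbf D}$ is a function of $\mathbf D$, $\Omega$ and the requested files.
\end{definition}

\section{Main Results}\label{main}
For integer $t$, let
\[
R_{\rm MAN}=L\,\frac{K-t}{t+1},\qquad \Delta=L\,\frac{t(t-1)}{(t+1)^2}<L .
\]

\begin{theorem}\label{th1}
Let $N\ge KL$. Consider any scheme whose placement has type $(M_{\rm w},M_{\rm a})$, and put $t=KM_{\rm w}/N$. For every integer $p\ge1$,
\begin{equation}\label{bound}
R\ge L\,\frac{(2p-1)(K-t)-(K-1)t}{p^2}-\frac{KM_{\rm a}}{\lfloor N/(KL)\rfloor}.
\end{equation}
If $t$ is an integer and $p=t+1$, the first term equals $R_{\rm MAN}-\Delta$.
\end{theorem}
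\begin{IEEEproof}[Sketch of Proof]
We serve disjoint demands that nearly cover the library and give all cross-file cache contents to every user. Conditioned on these data and on what each user stores about its own files, the setting is that of Theorem~\ref{th3} below. See Section~\ref{pf1}.
\end{IEEEproof}

\begin{corollary}\label{cor}
Let $N\ge KL$ and $t\in\{1,\dots,K-1\}$.
\begin{enumerate}
\item Without privacy, the optimal rate under placement of type $(tN/K,0)$ lies in $[R_{\rm MAN}-\Delta,\,R_{\rm MAN}]$.
\item With privacy, the optimal rate under placement of type $(tN/K,L)$ lies in $[R_{\rm MAN}-\Delta-2K^2L^2/N,\,R_{\rm MAN}]$.
\end{enumerate}
\end{corollary}

\begin{remark}
Since $\Delta/R_{\rm MAN}<t/(K-t)$, the ratio of the bounds in part 1) tends to $1$ whenever $t=o(K)$. For $K=100$, $t=5$ and $L=1$, the MAN rate is $15.83$. Theorem~\ref{th1} gives $15.27$ for file-wise placement, while~\eqref{yma} gives $9.5$. For fixed noninteger $t>1$ and $K\to\infty$, the choices $p=j$ and $p=j+1$ with $j=\lceil t\rceil$ bring~\eqref{bound} within a factor $1+1/(2j(j+1))\le13/12$ of MAN with memory sharing.
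\end{remark}

The next theorem places no restriction on the caches.

\begin{theorem}\label{th2}
Fix $K$, $L$, $q$, $F$ and $t\in\{1,\dots,K-1\}$. Every sequence of schemes with $N\to\infty$, $M=tN/K$, arbitrary placement and demand-local delivery satisfies
\[
\liminf_{N\to\infty}R\ge R_{\rm MAN}-\Delta .
\]
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
Ramsey's theorem yields many files on which the server always uses the same encoder. A user's posterior distributions on these files then act as file-wise caches. See Section~\ref{pf2}.
\end{IEEEproof}

\begin{remark}
The file size in Theorem~\ref{th2} is arbitrary but is fixed before $N$ grows. The MAN scheme fits this regime, since it needs only $F=\binom Kt$. Theorem~\ref{th1} has no such restriction.
\end{remark}

Both theorems rest on the following inequality.

\begin{definition}
A \emph{configuration} consists of finite random variables $V_0,\dots,V_{K-1}$ with any joint distribution, and \emph{views} $Y_{k,l}=g_{k,l}(V_l)$ for $k\ne l$, such that each $V_k$ is a function of $(Y_{k,l})_{l\ne k}$. Its parameters are
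\begin{gather*}
A=\sum_lH(V_l),\qquad B=\sum_{k\ne l}H(Y_{k,l}),\\
C=A-H(V_0,\dots,V_{K-1}).
\end{gather*}
\end{definition}

\begin{theorem}\label{th3}
Every configuration satisfies, for every integer $p\ge1$,
\begin{equation}\label{corradi}
p^2C+B\ge(2p-1)A .
\end{equation}
\end{theorem}
\begin{IEEEproof}[Sketch of Proof]
We place many independent copies of the variables on a random $p$-regular hypergraph and reveal a broadcast on one edge after another. A cavity argument bounds the information that the users lose because broadcasts are redundant. The entropy left at the end is bounded by applying the best valid version of~\eqref{corradi} to the posterior distributions. This improves that version unless it is already~\eqref{corradi}. See Section~\ref{ineq}.
\end{IEEEproof}

\begin{remark}
Equality holds for $p$ symbols that are uniform subject to summing to zero, with $Y_{k,l}=V_l$. Then $A=p$, $B=p(p-1)$ and $C=1$. When $(A+B)/A$ is an integer, \eqref{corradi} says that $C\ge A^2/(A+B)$. Corr\'adi's lemma is the same bound for the size $C$ of a union of sets, where $A$ is the sum of their sizes and $B$ is the sum of the sizes of their ordered pairwise intersections.
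\end{remark}

\section{Proof of Theorem~\ref{th3}}\label{ineq}

\subsection{Reduction to a Self-Improving Bound}
We begin with a weak bound. For $0\le\theta\le1$,
\begin{equation}\label{weak}
C\ge\theta A-\theta^2B .
\end{equation}
Indeed, for any $J\subseteq[K]$, the joint entropy of the $V_l$ is at most
\[
\sum_{l\notin J}H(V_l)+\sum_{k,l\in J,\ k\ne l}H(Y_{k,l}).
\]
Averaging over a random $J$ that contains each index independently with probability $\theta$ gives~\eqref{weak}. The choice $\theta=1$ proves the case $p=1$.

Fix $K$ and $p\ge2$. Let $\gamma\in[0,2]$ be the largest number such that every configuration satisfies
\begin{equation}\label{gamma}
A+B+p^2C\ge\gamma pA .
\end{equation}
We must show that $\gamma=2$. Since~\eqref{gamma} is linear in the entropies, it also holds for conditional entropies.

A \emph{code} consists of \emph{independent} finite random variables $U_0,\dots,U_{K-1}$, views $g_{k,l}(U_l)$ for $k\ne l$, and a broadcast $X=f(U_0,\dots,U_{K-1})$, such that each $U_k$ is a function of $X$ and $(g_{k,l}(U_l))_{l\ne k}$. We define $A$ and $B$ as before and put $\rho=H(X)$. Conditioned on $X$, a code is a configuration.

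\begin{lemma}\label{self}
Every code satisfies
\begin{equation}\label{selfeq}
A+B+p^2\rho\ge\gamma pA+(2-\gamma)p\rho .
\end{equation}
\end{lemma}

We first deduce the theorem from this lemma. Take a configuration with rational probabilities, and let $s$ be a multiple of their denominators. Let $U_l$ be uniform on the set $\mathcal T_l$ of length-$s$ sequences whose type is the distribution of $V_l$, independently over $l$. Apply the views coordinatewise.

The joint type class $\mathcal T$ occupies a fraction $q^{-sC-o(s)}$ of $\prod_l\mathcal T_l$. Permuting the coordinates of the $K$ sequences separately acts transitively on $\prod_l\mathcal T_l$. By random choice and a union bound, there is a list of $q^{sC+o(s)}$ tuples of permutations such that every point is moved into $\mathcal T$ by one of them. Let $X$ name the first tuple that works. User $k$ can permute its views accordingly and recover $U_k$ coordinate by coordinate.

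This is a code whose three parameters are $sA-o(s)$, at most $sB$, and at most $sC+o(s)$. Since $p^2\ge(2-\gamma)p$, letting $s\to\infty$ in~\eqref{selfeq} gives
\begin{equation}\label{selfconf}
A+B+p^2C\ge\gamma pA+(2-\gamma)pC .
\end{equation}
By continuity on a fixed support, \eqref{selfconf} holds for all configurations.

If $B\ge2pA$, then~\eqref{gamma} holds with $2$ in place of $\gamma$. Otherwise, \eqref{weak} with $\theta=1/(4p)$ gives $C\ge A/(8p)$. In both cases~\eqref{gamma} holds with $\gamma+(2-\gamma)/(8p)$ in place of $\gamma$. The maximality of $\gamma$ forces $\gamma=2$.

It remains to prove Lemma~\ref{self}. We fix a code for the rest of this section.

\subsection{A Random Hypergraph}
Take $n$ vertices of each type $l\in[K]$. A vertex $v$ of type $l$ carries an independent copy $U_v$ of $U_l$. Put $Y_k(v)=g_{k,l}(U_v)$ if $l\ne k$, and $Y_k(v)=U_v$ if $l=k$. Let $\mathbf U$ and $\mathbf Y_k$ collect these variables over all vertices.

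An \emph{edge} $e$ contains one vertex of each type, and $X_e$ is $f$ applied to its variables. Draw $p$ independent \emph{layers}, each a uniformly random partition of the vertices into $n$ edges. Edges of different layers are regarded as distinct. Independently, make each edge \emph{active} with probability $\varphi$ and each vertex \emph{pinned} with probability $\beta$.

The \emph{observations} $T$ are the $X_e$ of the active edges and the $U_v$ of the pinned vertices. Let $T_e$ be $T$ without $X_e$. Let $T_v$ be $T$ without the observations that involve $v$, so that $U_v$ is independent of $T_v$. All entropies are computed for fixed layers, active edges and pinned vertices, and are then averaged over these choices.

Let $e=(v_0,\dots,v_{K-1})$ be a uniformly random edge of the first layer. Define
\begin{align*}
u_n&=\tfrac1nH(\mathbf U|T), & \psi_n&=\tfrac1n\sum_kH(\mathbf Y_k|T),\\
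r_n&=H(X_e|T_e), & \sigma_n&=\sum_lH(T|T_{v_l}).
\end{align*}
These quantities, and those introduced below, are bounded uniformly in $n$, $\varphi$ and $\beta$. A bar denotes the average over $1\le n\le m$, and $o(1)$ refers to $n\to\infty$ or $m\to\infty$ with $\varphi$ and $\beta$ fixed.

Each of these quantities is a polynomial in $\varphi$ and $\beta$. Its derivative in $\varphi$ is the sum over edges of the expected change caused by activating that edge, and likewise for $\beta$ and pinning. We also use the following fact.

\begin{lemma}\label{tv}
Setting one uniformly chosen coordinate of an i.i.d.\ Bernoulli$(b)$ vector of length $j$ to $1$ changes its distribution by at most $(bj)^{-1/2}$ in total variation.
\end{lemma}
\begin{IEEEproof}
The new distribution has density $S/(bj)$ with respect to the old one, where $S$ is the number of ones. Moreover, $\mathbb E|S-bj|\le\sqrt{bj}$.
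\end{IEEEproof}

\subsection{The Cavity Inequality}
\begin{lemma}\label{cavity}
For $0<\varphi<1$ and $0\le\beta<1$,
\begin{equation}\label{cav}
A-u_m\ge\bar\sigma-(K-1)p\varphi\bar r-o(1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $h_n=n(A-u_n)$, which is $H(T)$ in the system of size $n$. We couple the systems of sizes $n+1$ and $n$. Delete the last vertex $v_l^*$ of each type $l$, together with the edges containing these vertices. In each layer, group the uncovered vertices uniformly at random into \emph{new} edges, and activate each independently with probability $\varphi$.

By symmetry, the result is distributed as the system of size $n$. Given the number of new edges in a layer, they form a uniformly random subset of that layer. Let $T^\circ$ be the observations common to the two systems.

With probability $1-O(1/n)$, no edge contains two deleted vertices. The two systems always differ in boundedly many observations, so the exceptional event contributes $O(1/n)$ to $h_{n+1}-h_n$. Outside this event, the extra observations of the larger system split into $K$ groups, one for each $v_l^*$. The chain rule and monotonicity of conditional entropy give
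\[
H(T|T^\circ)\ge\sum_lH(T|T_{v_l^*}),
\]
and the right side has mean $\sigma_{n+1}+O(1/n)$.

The smaller system has $p(K-1)$ new edges. By subadditivity, its $H(T|T^\circ)$ is at most the sum of $H(X_{e'}|T^\circ)$ over the active new edges $e'$. Now $T^\circ$ is obtained from $T_{e'}$ by deactivating boundedly many uniformly chosen edges. By Lemma~\ref{tv} with $b=1-\varphi$, each new edge contributes $\varphi r_n+o(1)$ on average. Hence
\[
h_{n+1}-h_n\ge\sigma_{n+1}-(K-1)p\varphi r_n-o(1).
\]
Sum over $n<m$ and divide by $m$.
\end{IEEEproof}

\subsection{Activating the Edges}
In this subsection $\beta=0$. Define the \emph{loss}
\[
\ell_n=\sum_k\big[H(X_e|T_{v_k})-H(X_e|T_e)\big].
\]
Since $T_{v_k}$ is part of $T_e$,
\begin{align*}
I(X_e;\mathbf Y_k|T_e)&\ge H(X_e|T_e)-H(X_e|\mathbf Y_k,T_{v_k})\\
&=I(X_e;\mathbf Y_k|T_{v_k})\\
&\quad-\big[H(X_e|T_{v_k})-H(X_e|T_e)\big].
\end{align*}
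The component $U_{v_k}$ of $\mathbf Y_k$ is independent of $T_{v_k}$ and the other components taken together. It is also a function of $X_e$ and those components. Therefore $I(X_e;\mathbf Y_k|T_{v_k})\ge H(U_k)$. As there are $pn$ edges,
\begin{equation}\label{dphi}
-\partial_\varphi\psi_n\ge p(A-\ell_n),\qquad-\partial_\varphi u_n=pr_n .
\end{equation}

To bound the loss, expand $H(T|T_{v_k})$ by the chain rule over the active edges at $v_k$, in the order of the layers. The term of each such edge $e'$ is at least $H(X_{e'}|T_{e'})$. The term of $e$, if $e$ is active, equals $H(X_e|T_{v_k})$. Summing over $k$ gives
\[
\sigma_n\ge Kp\varphi r_n+\varphi\ell_n .
\]
Also $A-u_m\le p\varphi\rho$ by subadditivity. Lemma~\ref{cavity} now yields
\[
\bar\ell\le p(\rho-\bar r)+o(1).
\]
Together with~\eqref{dphi}, this gives
\[
-\partial_\varphi(\bar\psi-p\bar u)\ge pA-p^2\rho-o(1).
\]
At $\varphi=0$ we have $\bar\psi=A+B$ and $\bar u=A$. Integrating, with bounded convergence for the error term, we obtain
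\begin{align}\label{stage1}
A+B-pA&\ge\varphi(pA-p^2\rho)\nonumber\\
&\quad+\bar\psi(\varphi,0)-p\bar u(\varphi,0)-o(1).
\end{align}

\subsection{Pinning the Vertices}
We next bound the remaining entropy $\bar\psi(\varphi,0)$ from below. Fix $1/2\le\varphi<1$ and let $0<\beta<1$. Define
\begin{gather*}
a_n=\sum_lH(U_{v_l}|T),\qquad s_n=\sum_{k,l}H(Y_k(v_l)|T),\\
\varepsilon_n=\sum_lI(X_e;U_{v_l}|T_e).
\end{gather*}
Pinning an unpinned vertex $v$ lowers $H(\mathbf U|T)$ by $H(U_v|T)$, and lowers $H(\mathbf Y_k|T)$ by at least $H(Y_k(v)|T)$. Pinned vertices contribute nothing to $a_n$ or $s_n$. Hence $a_n\le(1-\beta)A$ and
\begin{equation}\label{dbeta}
-\partial_\beta u_n=\frac{a_n}{1-\beta},\qquad-\partial_\beta\psi_n\ge\frac{s_n}{1-\beta}.
\end{equation}

\subsubsection*{Step 1: A second use of the cavity inequality}
For every vertex $v$,
\begin{align*}
H(T|T_v)&=I(U_v;T|T_v)+H(T|T_v,U_v)\\
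&\ge H(U_v)-H(U_v|T)\\
&\quad+\sum_{\text{active }e'\ni v}H(X_{e'}|T_{e'},U_v).
\end{align*}
Therefore $\sigma_n\ge A-a_n+p\varphi(Kr_n-\varepsilon_n)$. Since $u_m\ge0$, Lemma~\ref{cavity} gives
\begin{equation}\label{bethe}
p\varphi(\bar r-\bar\varepsilon)\le\bar a+o(1).
\end{equation}

\subsubsection*{Step 2: Near-independence on an inactive edge}
Let $\tau_n$ be the total correlation of $U_{v_0},\dots,U_{v_{K-1}}$ given $T_e$. Then
\[
\tau_n=\sum_l\big[H(U_{v_l}|T_e)-H(U_{v_l}|T_e,U_{v_0},\dots,U_{v_{l-1}})\big].
\]
We claim that $\tau_n=o(1)$. We may condition on $e$ being inactive, so that $T_e=T$.

Given the active edges, the $v_l$ are independent, and each is uniform on the vertices of its type not covered by active edges of the first layer. The number of these vertices tends to infinity in probability. By Lemma~\ref{tv}, pinning $v_0,\dots,v_{l-1}$ changes the distribution of the pinned set by $o(1)$. Since $H(U_{v_l}|T)$ is a bounded function of the active edges, the pinned set and $v_l$, the claim follows.

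\subsubsection*{Step 3: The posterior is a configuration}
Conditioned on $(T_e,X_e)$, the variables $U_{v_l}$ and their views form a configuration. Let $A'$, $B'$, $C'$ be its average parameters. Conditioning on $(T_e,X_e)$ is at least as informative as conditioning on $T$, and the two coincide when $e$ is active. Thus
\[
A'+B'\le s_n,\qquad A'\ge a_n-(1-\varphi)(1-\beta)A .
\]
Revealing $X_e$ lowers the sum of the marginal entropies by $\varepsilon_n$ and the joint entropy by $r_n$, so
\[
C'=\tau_n+r_n-\varepsilon_n .
\]
Apply~\eqref{gamma}, average over $n$, and use~\eqref{bethe} and Step 2:
\begin{align*}
\bar s&\ge\gamma p\bar a-2p(1-\varphi)(1-\beta)A-\frac{p\bar a}{\varphi}-o(1)\\
&\ge(\gamma-1)p\bar a-4p(1-\varphi)(1-\beta)A-o(1).
\end{align*}
The last line uses $1/\varphi\le1+2(1-\varphi)$ and $\bar a\le(1-\beta)A$.

Divide by $1-\beta$ and integrate over $0<\beta<1$. After the division, the error term can be taken to be at most $pA$, so bounded convergence applies. Both $\bar u$ and $\bar\psi$ vanish at $\beta=1$. By~\eqref{dbeta},
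\begin{equation}\label{stage2}
\bar\psi(\varphi,0)\ge(\gamma-1)p\,\bar u(\varphi,0)-4p(1-\varphi)A-o(1).
\end{equation}

\subsection{Completion of the Proof}
The broadcasts on the first layer are independent, so $\bar u(\varphi,0)\le A-\varphi\rho$. Substituting~\eqref{stage2} into~\eqref{stage1} gives
\begin{align*}
A+B-pA&\ge\varphi(pA-p^2\rho)-(2-\gamma)p(A-\varphi\rho)\\
&\quad-4p(1-\varphi)A-o(1).
\end{align*}
Letting $m\to\infty$ and then $\varphi\to1$ yields~\eqref{selfeq}. This proves Lemma~\ref{self}, and with it Theorem~\ref{th3}.

\section{Proofs of Theorem~\ref{th1} and Corollary~\ref{cor}}\label{pf1}

\subsection{Index Coding With Separately Coded Side Information}
\begin{lemma}\label{index}
Let $V_0,\dots,V_{K-1}$ be finite random variables that are independent given $\Omega$. For all $k,l\in[K]$, including $k=l$, let $Y_{k,l}$ be a function of $(\Omega,V_l)$. Suppose that each $V_k$ is a function of $\Omega$, $(Y_{k,l})_{l\in[K]}$ and a finite random variable $X$. Then, for every integer $p\ge1$,
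\begin{multline*}
p^2H(X|\Omega)+\sum_{k\ne l}H(Y_{k,l}|\Omega)\\
\ge(2p-1)\sum_kH(V_k|Y_{k,k},\Omega).
\end{multline*}
\end{lemma}
\begin{IEEEproof}
Let $A_0$ be the sum on the right. By independence, it is the joint entropy of the $V_k$ given $\Omega$ and all $Y_{k,k}$. Conditioning further on $X$ produces a configuration whose average parameters satisfy
\begin{gather*}
A'\le A_0,\qquad B'\le\sum_{k\ne l}H(Y_{k,l}|\Omega),\\
C'\le A'-A_0+H(X|\Omega).
\end{gather*}
By Theorem~\ref{th3}, the left side of the claim is at least $(2p-1)A'+p^2(A_0-A')$. This is at least $(2p-1)A_0$, because $p^2\ge2p-1$.
\end{IEEEproof}

\begin{remark}
Suppose that $K$ users want independent unit-size messages, and each knows separately coded descriptions of the other messages of total size at most an integer $t$. Lemma~\ref{index} with $p=t+1$ shows that the broadcast has size at least $K/(t+1)$. When $t+1$ divides $K$, this is attained by splitting the users into groups of $t+1$ and sending one sum per group.
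\end{remark}

\subsection{Converse}
Let $m=\lfloor N/(KL)\rfloor$. Choose disjoint sets $\mathcal N_0,\dots,\mathcal N_{K-1}$ of $mL$ files uniformly at random. Take $m$ demands $\mathbf D$ in which, altogether, user $l$ requests exactly $\mathcal N_l$. Adjoin these choices and the unused files to $\Omega$.

Let $V_l=(W_n)_{n\in\mathcal N_l}$ and $Y_{k,l}=(Z_{k,n})_{n\in\mathcal N_l}$. Let $X$ consist of the $m$ broadcasts and all $Z_k^{\rm a}$. The hypotheses of Lemma~\ref{index} hold. Each file lies in $\mathcal N_l$ with probability $mL/N$, so
\begin{align*}
H(Y_{k,l}|\Omega)&\le mLF\,t/K,\\
H(V_k|Y_{k,k},\Omega)&\ge mLF\,(1-t/K),\\
H(X|\Omega)&\le(mR+KM_{\rm a})F .
\end{align*}
Substituting these bounds and dividing by $p^2mF$ gives~\eqref{bound}. For $p=t+1$, its numerator is $(K-t)(t+1)-t(t-1)$. This proves Theorem~\ref{th1}. The lower bounds of Corollary~\ref{cor} follow because $m\ge N/(2KL)$.

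\begin{remark}
Theorem~\ref{th1} also holds with vanishing error probability as $F\to\infty$. Append to $X$, for each user, either a blank or its correct files, according to whether it decodes correctly. This adds entropy $o(F)$.
\end{remark}

\subsection{Achievability}
Part 1) of Corollary~\ref{cor} is achieved by running the MAN delivery $L$ times. For part 2), we run the privacy-key delivery of~\cite{YT} $L$ times, as follows.

Split $W_n$ into equal subfiles $W_{n,\mathcal S}$ indexed by the $t$-subsets $\mathcal S$ of $[K]$. User $k$ stores all subfiles with $k\in\mathcal S$. For each $i\in[L]$, it also receives an independent uniform vector $\mathbf s_{k,i}\in\mathbb F_q^N$ and stores the keys $\sum_ns_{k,i,n}W_{n,\mathcal S}$ for all $\mathcal S\not\ni k$. The keys occupy at most $L$ files.

Let $\mathbf c_{k,i}$ be $\mathbf s_{k,i}$ plus the unit vector of user $k$'s $i$th demand. The server sends all $\mathbf c_{k,i}$ and, for each $i$ and each $(t+1)$-set $\mathcal A$ of users, the sum
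\[
\sum_{k\in\mathcal A}\sum_nc_{k,i,n}W_{n,\mathcal A\setminus\{k\}} .
\]
The rate is $R_{\rm MAN}$. A user $k\in\mathcal A$ cancels the other users' terms and subtracts its key to obtain a missing subfile.

Everything user $k$ sees is a function of $\mathbf W$, its own vectors and demands, and the $\mathbf c_{j,i}$ with $j\ne k$. The last are uniform and independent of the former and of all demands, so the scheme is private.

\section{Proof of Theorem~\ref{th2}}\label{pf2}
Fix a value of $\Omega$ and pass to a subsequence on which $R$ tends to its lower limit $R_0$, which we may assume finite. Group the files into blocks of $L$, and let each user request one block. A block is uniform on a fixed alphabet $\mathcal W$ and has entropy $F'=LF$. Put $p=t+1$, $c_{k,k}=2p-1$, and $c_{k,l}=1$ for $k\ne l$.

\subsection{Finding a Common Encoder}
For each demand, the broadcast induces a partition of $\mathcal W^K$ into at most $q^{RF}$ classes, and there are only finitely many partitions. Colour each set of $K$ blocks by the list of partitions induced by its $K!$ orderings.

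By Ramsey's theorem, we can repeatedly remove monochromatic sets of $Kn$ blocks until the number of blocks left is bounded in terms of $n$. Let $n\to\infty$ slowly enough that this number is $o(N)$. Split each set into $K$ consecutive groups of $n$ blocks.

Choose a set at random and assign its groups to the users by a random cyclic shift. Let $G_l$ denote the contents of user $l$'s group. Each $G_l$ is a uniformly chosen group, and the groups are independent. Hence $I(Z_k;G_l)$ has mean at most $(1+o(1))nF't/K$. For some choice, therefore,
\begin{equation}\label{cost}
\frac1n\sum_{k,l}c_{k,l}I(Z_k;G_l)\le(1+o(1))\frac{F't}{K}\sum_{k,l}c_{k,l}.
\end{equation}
All demands in which each user requests a block of its own group induce the same partition $f$. Along a subsequence, $f$ does not depend on $N$. It has at most $q^{R_0F}$ classes.

\subsection{Extracting File-Wise Views}
Shuffle each group at random, and pin each of the $Kn$ blocks independently with probability $\beta=n^{-1/2}$. Write $W_v$ for the block in position $v$. Let $\pi_{k,v}$ be its posterior distribution given $Z_k$ and the pinned blocks. For a position $v$ in group $l$, independence of the blocks gives
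\begin{equation}\label{post}
F'-\mathbb E\,H(\pi_{k,v})\le\tfrac1nI(Z_k;G_l)+K\beta F' .
\end{equation}
Since $\beta n\to\infty$, Lemma~\ref{tv} shows, as in Step 2 of Section~\ref{ineq}, that any fixed finite set of positions has total correlation $o(1)$ given $Z_k$ and the pinned blocks. By Pinsker's inequality, their joint posterior differs from the product of the $\pi_{k,v}$ by $o(1)$ in mean total variation.

The array $(W_v,\pi_{0,v},\dots,\pi_{K-1,v})_v$ has entries in a compact space and is exchangeable within each group. Pass to a subsequential weak limit. By de Finetti's theorem for several separately exchangeable sequences, there is a random element $\xi$ given which the entries are independent, and identically distributed within each group. The limit has three properties.

\begin{enumerate}
\item Given $\xi$, each $W_v$ is uniform. This follows from the law of large numbers, since the $W_v$ are i.i.d.\ uniform.
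\item Given $\xi$ and $\pi_{k,v}$, the block $W_v$ has distribution $\pi_{k,v}$. Indeed, the approximate product form becomes exact in the limit: given all of user $k$'s posteriors, the blocks are independent with distributions $\pi_{k,v}$. The law of large numbers within a group then gives the claim.
\item Take one position $v_l$ in each group $l$. If $w,w'\in\mathcal W^K$ lie in the same class of $f$ and $w_k\ne w'_k$, then almost surely
\[
\prod_l\pi_{k,v_l}(w_l)\,\pi_{k,v_l}(w'_l)=0 .
\]
Indeed, correct decoding prevents user $k$'s joint posterior from giving positive mass to both $w$ and $w'$, and this passes to the limit.
\end{enumerate}

Let $V_l=W_{v_l}$, and let $Y_{k,l}$ be the support of $\pi_{k,v_l}$. Given $\xi$, the pairs $(V_l,(Y_{k,l})_k)$ are independent over $l$. By 2) and 3), $V_k$ is determined by $f(V_0,\dots,V_{K-1})$ and $(Y_{k,l})_{l\in[K]}$. By 1) and 2),
\[
I(V_l;Y_{k,l}|\xi)\le F'-\mathbb E\,H(\pi_{k,v_l}).
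\]
Using~\eqref{cost}, \eqref{post} and the continuity of entropy, we may fix a value of $\xi$ for which these properties hold and
\begin{equation}\label{cost2}
\sum_{k,l}c_{k,l}I(V_l;Y_{k,l})\le\frac{F't}{K}\sum_{k,l}c_{k,l}.
\end{equation}

\subsection{Completion of the Proof}
The views are now outputs of channels, and we convert them into functions. The strong functional representation lemma~\cite[Theorem~1]{LE} states the following for finite random variables $V$ and $Y$. There is a finite $Q$, independent of $V$, such that $Y$ is a function of $(V,Q)$ and, in bits,
\[
H(Y|Q)\le I(V;Y)+\log_2(I(V;Y)+1)+4 .
\]
Apply this to $s$ independent copies of each pair $(V_l,Y_{k,l})$, with mutually independent variables $Q_{k,l}$. For each user, the joint distribution of the blocks and its views is unchanged, so it still decodes.

Now use Lemma~\ref{index} with $\Omega=(Q_{k,l})_{k,l}$ and with $X$ equal to the $s$ values of $f$. Dividing by $s$ and letting $s\to\infty$ gives
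\[
p^2R_0F+\sum_{k,l}c_{k,l}I(V_l;Y_{k,l})\ge(2p-1)KF' .
\]
Since $\sum_{k,l}c_{k,l}=K(2p-1)+K(K-1)$, \eqref{cost2} yields
\[
p^2R_0\ge L\big[(2p-1)(K-t)-(K-1)t\big].
\]
This is $R_0\ge R_{\rm MAN}-\Delta$, which proves Theorem~\ref{th2}.

\section{Conclusions}\label{concl}
At the MAN corner points, no coding within files, linear or nonlinear, saves as much as one file per demand. The same holds for arbitrary placement with demand-local delivery on large libraries of fixed file size. Demand privacy costs only the memory for the keys.

Three questions remain open. The first is whether the term $\Delta$ can be removed. The second is whether memory sharing is optimal between the corner points. The third is whether a scheme that codes heavily across files in both phases can beat the MAN rate by a constant factor.

\end{document}
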